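\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}
\title{Relaxation for the one-dimensional Cahn--Hilliard equation\\ without an energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biesenbach, Schubert, and Westdickenberg obtained optimal relaxation rates for solutions of the one-dimensional Cahn--Hilliard equation that start at a finite $L^1$ distance $W_0$ from a bump, provided the energy is below that of four transition layers. We remove this hypothesis. On the torus their estimates hold for arbitrary energy, with universal constants, after a waiting time that is independent of the system size. The key step is a global attraction theorem on the line: every integrable, finite-energy perturbation of a kink or of a pure phase converges to a kink or to that phase. We also determine the lifetime of a bump of length $L$ on the line. Its logarithm is $2\sqrt{G''(1)}\,L+O(W_0+1)$, whereas the earlier analysis reached times of order $L^2$.
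\end{abstract}

\section{Introduction}

We study the Cahn--Hilliard equation
\begin{equation}\label{ch}
u_t=\mu_{xx},\qquad \mu:=G'(u)-u_{xx},\qquad u(0)=u_0,
\end{equation}
on a domain $I$ that is the line or a torus. Here $G$ is a double-well potential such as $\frac14(1-u^2)^2$; see Assumption~\ref{a:G}. The energy and the dissipation,
\[
E(u)=\int_I\tfrac12u_x^2+G(u)\,dx,\qquad D=\int_I\mu_x^2\,dx,
\]
satisfy $\dot E=-D$. The kink $v$ solves $v'=\sqrt{2G(v)}$, $v(0)=0$. We write $e_*:=E(v)$ and $\kappa:=\sqrt{G''(1)}$.

Biesenbach, Schubert, and Westdickenberg \cite{BSW} treat large $L^1$ disturbances of a bump in two settings.

\smallskip\noindent\underline{Problem 1}: The domain is $[-L,L]$ with periodic boundary conditions, and the mean of $u$ is $m\in[-3/4,3/4]$. The reference state is the energy minimizer $w$ with this mean whose maximum is at the origin.

\smallskip\noindent\underline{Problem 2}: The domain is $\R$. The reference state is the function $\chi_L$ that equals $1$ on $[-L/2,L/2]$ and $-1$ elsewhere.

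\smallskip
In both settings they assume
\begin{equation}\label{thr}
E(u_0)\le4e_*-\epsilon\qquad\text{for some }\epsilon>0.
\end{equation}
The corresponding results for the kink \cite{OW,OSW} assume $E(u_0)\le 3e_*-\epsilon$. These thresholds prevent the disturbance from containing transition layers of its own. Without them, additional layers can survive for an exponentially long time, and they could conceivably survive forever by drawing mass from their surroundings. We show that they always disappear.

\subsection{Result for Problem 1}

A constant is called universal if it depends only on $G$. Throughout, $W:=W_0+1$.

\begin{theorem}\label{t:torus}
There is a universal $C$ with the following property. For all $E_0,W_0<\infty$ there exist $T_*,L_0<\infty$ such that, if $L\ge L_0$ and $u_0$ has mean $m$ and satisfies
\[
E(u_0)\le E_0,\qquad \|u_0-w\|_{L^1}\le W_0,
\]
then for all $t>T_*$
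\begin{equation}\label{rates}
\|u(t)-w\|_{L^1}\le CW,\qquad E(u(t))-E(w)\le\frac{CW^2}{(t-T_*)^{1/2}}\exp\Big(-\frac{t-T_*}{CL^2}\Big).
\end{equation}
The solution converges uniformly, at an exponential rate, to $w(\cdot-c_*)$ for some $|c_*|\le CW$. For $t\le T_*$, the distance $\|u(t)-w\|_{L^1}$ is bounded in terms of $E_0$ and $W_0$ alone.
\end{theorem}

Under \eqref{thr}, this is the result of \cite[Theorem 1.3]{BSW}, with $T_*=0$ and $C$ depending on $\epsilon$. We prove that every solution satisfies the hypotheses of that theorem at some time $t_*\le T_*$, so its finer conclusions carry over as well. The initial energy affects neither the rates nor the constant $C$. The waiting time depends neither on $L$ nor on the location of the disturbance.

\subsection{Results for Problem 2}

Theorem~\ref{t:torus} rests on the following statement, which involves no smallness condition and no large parameter.

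\begin{theorem}\label{t:attr}
Let $I=\R$ and $E(u_0)<\infty$.
\begin{itemize}
\item[(i)] If $u_0+1\in L^1$, then $u(t)+1$ stays bounded in $L^1$ and tends to zero in $H^1$, and $E(u(t))=O(t^{-1/2})$.
\item[(ii)] If $u_0-v\in L^1$, then $u(t)-v(\cdot-c_*)\to0$ in $H^1\cap L^1$, where $2c_*=\int(v-u_0)\,dx$, and $E(u(t))-e_*=O(t^{-1/2})$.
\end{itemize}
For large $t$, the function $u(t)$ has no zero in case (i) and exactly one zero in case (ii).
\end{theorem}

In particular a bump on the line eventually collapses. It is shown in \cite[Theorem 1.9]{BSW} that, under \eqref{thr}, it persists on a time scale of order $L^2$. The true time scale is the following.

\begin{theorem}\label{t:life}
There are universal $\eta_0,C>0$ with the following property. For all $E_0,W_0<\infty$ there exist $T_*,L_0<\infty$ such that the following holds for $L\ge L_0$. Let $E(u_0)\le E_0$ and $\|u_0-\chi_L\|_{L^1(\R)}\le W_0$, and let $T_c$ be the first time at which $E(u)\le2e_*-\eta_0$. Then
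\begin{equation}\label{life}
|\log T_c-2\kappa L|\le CW,
\end{equation}
and $u(t)$ has exactly two zeros for $T_*\le t\le T_c$. For $2T_*\le t\le\exp(2\kappa L-CW)$,
\begin{equation}\label{meta}
\inf_{c\in\R}\|u(t)-\chi_L(\cdot-c)\|_{L^1}\le CW,\qquad|E(u(t))-2e_*|\le CW^2t^{-1/2}.
\end{equation}
\end{theorem}

The error in \eqref{life} has the right order, since a disturbance of size $W_0$ can change the length of the bump by a multiple of $W_0$. Note that \eqref{meta} holds modulo translations.

\begin{remark}[The waiting time]
If $E_0>4e_*$ and $W_0$ is large, then necessarily $T_*\ge e^{cW_0}$ in Theorem~\ref{t:torus}. To see this, insert a bump of length $W_0/5$ in the middle of the negative phase of $w$, and restore the mean by a correction spread over a length of order $L$. Let $L\to\infty$. By Theorem~\ref{t:life} and (S4) below, the energy stays above $3e_*$ for a time $e^{cW_0}$.

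Our upper bound for $T_*$ comes from compactness and is not explicit. We expect, but have not proved, that $T_*\le\exp(C(E_0)W)$ and that the $L^1$ distance is at most $C(E_0)W$ during the waiting time.
\end{remark}

\subsection{Additional comments on the literature}

Stability of the kink under small localized perturbations was proved in \cite{BKT,CCO,H}. Kwon and Shim \cite{KS} recently obtained orbital stability under small $L^2$ perturbations, for potentials close to the quartic one. Large perturbations below the energy threshold are treated in \cite{OW} in $\dot H^{-1}$ and in \cite{OSW} in $L^1$.

On bounded domains, the exponentially slow motion of layers is described in \cite{BX}. Scholtes and Westdickenberg \cite{SW} allow arbitrary energy on the torus, but require an order-one $\dot H^{-1}$ distance to the slow manifold. That condition fails when a disturbance of nonzero mass lies far from the layers. For second-order gradient systems on the line, global relaxation is studied in \cite{R}. We know of no earlier result for \eqref{ch} on the line above the thresholds.

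\subsection{Comments and method}

Suppose that a solution on the line keeps $N\ge2$ layers forever. We first show that the layers stay within a distance $t^{1/4}$ of the origin. Seen from the diffusive scale $t^{1/2}$ they form a single point, so the far field can be treated on two fixed half-lines. The distances between the layers must also tend to infinity, and this leads to a contradiction.

For even $N$, the outermost layer has an almost nonnegative chemical potential. The cluster therefore emits mass, and a heat kernel identity bounds its size. For odd $N$, mass conservation does not suffice, because bumps and holes could grow together. Here we use the integral $\A$ of a primitive of $u$ over the cluster. To leading order, $\A$ measures the pairs of points at which the two phases appear in the wrong order. We show that it is almost nonincreasing.

Several tools are borrowed. Duality for $\partial_t-\kappa^2\partial_x^2+\partial_x^4$ and the Nash-type argument of Section~\ref{s:line} come from \cite{OSW,BSW}. Energy estimates relative to a profile with the same zeros go back to \cite{OR,SW}. The discrepancy $\frac12u_x^2-G(u)$ is used for \eqref{ch} in \cite{OW}, and the exponential attraction of neighboring layers is classical \cite{CP,BX}. The passage to the torus is a concentration-compactness argument \cite{L}.

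\subsection{Conventions and organization}

\begin{assumption}\label{a:G}
The potential $G$ is smooth and even, $G(\pm1)=0$, $G>0$ elsewhere, $G'\le0$ on $[0,1]$, $G''(1)>0$, and $\liminf_{|s|\to\infty}G(s)>0$.
\end{assumption}

These are the conditions of \cite{BSW}, plus smoothness and a condition at infinity that ensures finite energy implies boundedness. We write $v_a=v(\cdot-a)$ and use that $1-v(x)$ and $v'(x)$ are comparable to $e^{-\kappa x}$ for $x\ge0$. Unless stated otherwise, the constants $c,C$ and those in $\lesssim$ depend on $G$ and on an upper bound for the energy. We abbreviate $\|\cdot\|_{L^q(I)}$ by $\|\cdot\|_q$. For functions of time, $(k*g)(t)=\int_0^tk(t-s)g(s)\,ds$.

Section~\ref{s:basic} states the basic estimates, which are proved in Section~\ref{s:aux}. Theorems~\ref{t:attr}, \ref{t:torus}, and \ref{t:life} are proved in Sections~\ref{s:attr}, \ref{s:torus}, and \ref{s:line}, respectively.

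\section{Basic estimates}\label{s:basic}

\subsection{Standard facts}

Let $I$ be the line or a long torus, and let $E(u_0)\le E_0$. A \emph{step function} takes the values $\pm1$ and has finitely many jumps. The Modica--Mortola inequality
\[
\int_x^y\tfrac12u_x^2+G(u)\ge\Big|\int_{u(x)}^{u(y)}\sqrt{2G}\Big|
\]
gives $\|u\|_\infty\lesssim1$. Duhamel's formula for $\partial_t+\partial_x^4$, Gronwall's inequality, and parabolic smoothing then give the following.
\begin{itemize}
\item[(S1)] There is a unique global bounded solution. It is smooth for $t>0$, and $\dot E=-D$.
\item[(S2)] Let $\chi$ be a step function with $N$ jumps and $u_0-\chi\in L^1$. Then $u-\chi$ is continuous in time with values in $L^1$, its integral is conserved, and $\|u(t)-\chi\|_1\le C(T,E_0)(\|u_0-\chi\|_1+N)$ for $t\le T$.
\item[(S3)] Put $d(t):=(\int_{t-1}^tD)^{1/2}$. Then $D^{1/2}+\|\mu_{xx}\|_\infty\lesssim d$ for $t\ge2$. (The flux $j=\mu_x$ solves the linear equation $j_t+j_{xxxx}=(G''(u)j_x)_x$.)
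\item[(S4)] Suppose that data of bounded energy, on $\R$ or on tori of diverging length, converge locally uniformly. Then the solutions converge to the solution on $\R$ with the limiting data, locally uniformly for $t\ge0$ and in $C^\infty_{\rm loc}$ for $t>0$.
\end{itemize}
Since $\|\mu\|_{H^{-1}}\lesssim1$, interpolation gives
\begin{equation}\label{mu}
\|\mu\|_2+\|\mu\|_\infty\lesssim1+D^{1/2},\qquad\text{and}\qquad p:=\|\mu\|_\infty\lesssim D^{1/4}+|I|^{-1/2}\quad\text{if }D\le1.
\end{equation}

\subsection{Layered states}

We call a smooth function $u$ with $E(u)\le E_0$ \emph{layered} if $p+|I|^{-1}\le\delta$, where $\delta=\delta(E_0)$ is given by the next lemma. Let $a_1<\dots<a_N$ be its zeros. Let $I_i=(a_i,a_{i+1})$ be the intervals between them, with lengths $\ell_i$ and signs $\sigma_i=\sgn u$. On the line we include the unbounded intervals $I_0$ and $I_N$. Set
\begin{gather*}
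\ell:=\min_i\ell_i,\qquad\theta:=e^{-\kappa\ell},\qquad z:=(\sgn u)\,v\big(\operatorname{dist}(\cdot,\{a_i\})\big),\qquad f:=u-z,\\
\E:=E(u)-Ne_*,\qquad\nu:=\|f\|_{H^1}+\theta^{1/2}.
\end{gather*}
If $N=0$, we put $z=\sgn u$ and $\ell=\ell_0=\infty$.

\begin{lemma}[Energy estimates]\label{l:lay}
There is $\delta>0$ such that every layered $u$ has $N\lesssim1$ zeros, and $|u_x|\ge v'(0)/2$ at each of them. Moreover $\ell\to\infty$ as $p+|I|^{-1}\to0$, and
\begin{gather}
c\|f\|_{H^1}^2-C\theta\le\E\le\int\mu f\,dx-c\|f\|_{H^1}^2,\qquad\|\mu\|_2\lesssim\nu+D^{1/2},\label{en}\\
|f|\lesssim p+e^{-\kappa\ell_i/2}\quad\text{and}\quad\sigma_if\le Cp\qquad\text{on }I_i.\label{pt}
\end{gather}
In particular, $\E\ge-C\theta$, $\ \nu^2\lesssim\E_++\theta$, $\ \E\le C\|\mu\|_2^2$, and $\E\le p\|f\|_1$.
\end{lemma}

As long as a solution is layered and (S3) applies, $N$ is constant and
\begin{equation}\label{speed}
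|\dot a_i|=|\mu_{xx}(a_i)/u_x(a_i)|\le C_1d.
\end{equation}

\begin{lemma}[Chemical potential at the layers]\label{l:chem}
Let $u$ be layered on $\R$, with $D\le1$, $N\ge1$, and $u(-\infty)=-1$. Then
\begin{gather}
\theta\lesssim\max_i|\mu(a_i)|+D^{1/2},\qquad\max_i|\mu(a_i)|\lesssim\theta+D^{1/2},\label{c1}\\
\mu(a_1)\ge ce^{-\kappa\ell_1}-CD^{1/2},\qquad\Big|\sum_i(-1)^i\mu(a_i)\Big|\lesssim D^{1/2}.\label{c2}
\end{gather}
If $N\ge2$, then also
\begin{equation}\label{c3}
\int\mu\,v_{a_1}'\,dx\ge-C\Big(\nu D^{1/2}+\sup_{I_1}\mu^2\Big).
\end{equation}
\end{lemma}

\subsection{Duality estimates}

Put $k_j(t):=\min\{t^{-j/2},t^{-j/4}\}$. For an interval $J\subset I$, let $S_t$ be the semigroup generated by $\kappa^2\partial_x^2-\partial_x^4$ on $J$, with the function and its second derivative vanishing on $\partial J$. We allow $J=I$, in which case all boundary terms are absent.

\begin{lemma}\label{l:duh}
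Let $u$ be a solution, $\sigma\in\{\pm1\}$, and $g=u-\sigma$ on $J$, with $g(0)\in L^1(J)$. Then $\|S_t\|_{L^1\to L^1}$ is bounded by a universal constant, and
\begin{equation}\label{d1}
\|g(t)-S_tg(0)\|_{L^1(J)}\lesssim k_1*\max_{\partial J}|\mu|+k_3*\max_{\partial J}|g|+k_2*\|g\|_{L^2(J)}^2.
\end{equation}
If $J$ is unbounded, then
\begin{equation}\label{d2}
\|g(t)\|_{L^2(J)}\lesssim t^{-1/4}\|g(0)\|_{L^1(J)}+k_{3/2}*\max_{\partial J}|\mu|+k_{7/2}*\max_{\partial J}|g|+k_2*\big(\|g\|_{L^\infty(J)}\|g\|_{L^2(J)}\big).
\end{equation}
If $J$ is a half-line, the total variation of $t\mapsto\int_JS_tg(0)\,dx$ on $[1,\infty)$ is at most $C\|g(0)\|_{L^1(J)}$.
\end{lemma}

Let $\Gamma_\tau(x):=(4\pi\kappa^2\tau)^{-1/2}\exp(-x^2/(4\kappa^2\tau))$.

\begin{lemma}[Heat kernel inequality]\label{l:heat}
Let $I=\R$ and $u_0+1\in L^1$. For all $x_0\in\R$ and $T\ge1$,
\[
\int_0^T\Big(\kappa^{-2}\mu(t,x_0)+2\int_{\{u(t)>0\}}\Gamma_{T-t}(x-x_0)\,dx\Big)dt\le\big(\|u_0+1\|_1+C\big)\int_0^T\Gamma_\tau(0)\,d\tau.
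\]
\end{lemma}

\section{Global attraction on the line}\label{s:attr}

\begin{proof}[Proof of Theorem~\ref{t:attr}]
In this proof, constants may depend on the solution, but not on $t$, $T$, or $R$.

\step{0} Set-up. Since $D$ is integrable, $d(t)\to0$. After a shift in time, we may assume that for all $t\ge0$ the solution is layered, $D\le1$, and (S3) holds. The number $N$ is then constant. It is even in case (i) and odd in case (ii). In case (ii) we translate so that $\int(u-\sgn x)\,dx=0$, that is, $c_*=0$.

By Lemma~\ref{l:lay}, $\ell(t)\to\infty$. Since $\E$ is nonincreasing and $\E\ge-C\theta\to0$, we have
\begin{equation}\label{tail}
\E\ge0,\qquad d(t)^2+\int_t^\infty d^2\le2\E(t-1)\quad\text{for }t\ge1.
\end{equation}

Call $R$ \emph{admissible} for $T\ge2$ if $|a_i(t)|\le R-1-\kappa^{-1}\log T$ for all $i$ and all $t\le T$. Put $J_-=(-\infty,-R)$ and $J_+=(R,\infty)$, and let $g=u-u(\pm\infty)$ on $J_\pm$. By \eqref{mu} and \eqref{pt}, for $t\le T$,
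\begin{equation}\label{g}
\|g\|_{L^\infty(J_\pm)}\lesssim d^{1/2}+T^{-1},\qquad\|g\|_{L^\infty(J_\pm)}+\|g\|_{L^2(J_\pm)}\lesssim\nu+T^{-1}\lesssim1.
\end{equation}
Let $b(t):=\max_{|x|\le R}|\mu(t,x)|$. If $N=0$, we replace $J_\pm$ by the single interval $\R$ and set $b=0$. By \eqref{speed}, for a suitable $R_0$ the radius
\[
R(T):=R_0+C_1\int_0^Td\,dt+\kappa^{-1}\log T
\]
is admissible.

\step{1} The chemical potential in the cluster. The oscillation of $\mu$ on $[-R,R]$ is at most $CR^{1/2}d$. So \eqref{c2} gives, for $t\le T$,
\begin{equation}\label{b}
b\lesssim R^{1/2}d\quad\text{if $N$ is odd},\qquad b\le\mu(t,0)+CR^{1/2}d\quad\text{if $N\ge2$ is even}.
\end{equation}
Take $R=R(T)$, so that $\int_0^Td\lesssim R$. Using Lemma~\ref{l:heat} in the even case, we obtain in all cases
\begin{equation}\label{intb}
\int_0^Tb\,dt\lesssim T^{1/2}+R^{3/2}.
\end{equation}

\step{2} Decay of the energy. Put $\rho(T):=R(T)/T^{1/2}$. Since $d\in L^2(0,\infty)$, we have $\rho(T)\to0$. Let $T$ be so large that $\rho\le1$. Integrate \eqref{d2} over $(0,T)$, and use \eqref{g}, \eqref{intb}, and $\int_0^Td^{1/2}\lesssim(TR)^{1/2}$. This gives
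\begin{equation}\label{avg}
\int_0^T\|g\|_{L^2(J_\pm)}\,dt\lesssim T^{3/4}+T^{1/4}R^{3/2}+(TR)^{1/2}\log T.
\end{equation}
On each unit interval in $J_\pm$, a smooth average of $\mu=G'(u)-g_{xx}$ is bounded by the $L^2$ norm of $g$ on that interval. By Poincar\'e's inequality,
\[
\|\mu\|_2\lesssim\|g\|_{L^2(J_-)}+\|g\|_{L^2(J_+)}+d+R^{1/2}b.
\]
Since $R\le T^{1/2}$, it follows that $\int_0^T\|\mu\|_2\,dt$ is also bounded by the right-hand side of \eqref{avg}. Now $\E$ is nonincreasing and $\E^{1/2}\lesssim\|\mu\|_2$. Hence
\begin{equation}\label{Erho}
\E(T-1)^{1/2}\lesssim T^{-1/4}+\rho^{3/2}+\rho^{1/2}T^{-1/4}\log T.
\end{equation}
By \eqref{tail}, $R(2T)\le R(T)+C+C(T\E(T-1))^{1/2}$. Using \eqref{Erho}, $\rho\to0$, and Young's inequality, we find for large $T$ that
\[
\rho(2T)\le\tfrac45\rho(T)+CT^{-1/4}.
\]
Because $\frac45<2^{-1/4}$, iteration gives $\rho(T)\lesssim T^{-1/4}$. Inserting this into \eqref{Erho} and \eqref{tail} yields
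\begin{equation}\label{decay}
R(T)\lesssim T^{1/4},\qquad\E(t)+d(t)^2+\int_t^\infty d^2\lesssim(1+t)^{-1/2}.
\end{equation}

\step{3} Even $N\ge2$ is impossible. Apply Lemma~\ref{l:heat} with $x_0=0$. By \eqref{b} and \eqref{decay},
\[
\int_0^T\mu(t,0)\,dt\ge-CR(T)^{3/2}\ge-CT^{3/8}.
\]
The set $\{u(t)>0\}$ has measure at least $\ell(t)$ and lies in $[-R,R]$. There $\Gamma_{T-t}\gtrsim T^{-1/2}$ for $t\le T/2$. Hence $\int_0^{T/2}\ell\,dt\lesssim T$, which contradicts $\ell(t)\to\infty$.

\step{4} The far field in $L^1$. From now on $N$ is zero or odd. Let $X_\alpha$ be the class of functions $h\ge0$ with
\[
\int_0^1h^2\lesssim1\qquad\text{and}\qquad\int_t^{2t}h^2\lesssim t^{1-2\alpha}\quad\text{for }t\ge1.
\]
By \eqref{decay}, $d\in X_{3/4}$. By \eqref{c1} and \eqref{b}, $\theta\lesssim(1+t)^{1/8}d$. Therefore $\tilde\nu:=\nu+(1+t)^{-1}$ satisfies
\begin{equation}\label{nu}
\theta+\tilde\nu^2\lesssim(1+t)^{-1/2}+(1+t)^{1/8}d\lesssim(1+t)^{-1/8},\qquad\tilde\nu^2\in X_{1/2},\qquad\tilde\nu\in X_{1/4}.
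\end{equation}
For any $R$ admissible for $T$ and any $t\le T$, estimates \eqref{d1}, \eqref{g}, and \eqref{b} give
\begin{equation}\label{far}
\|g(t)-S_tg(0)\|_{L^1(J_\pm)}\lesssim R^{1/2}\,k_1*d+k_3*\tilde\nu+k_2*\tilde\nu^2.
\end{equation}
We need two properties of the right-hand side.

First, suppose that $h\in X_\alpha$ and $k(\tau)\le\tau^{-\gamma}$ with $\alpha,\gamma\in(0,1)$. Then $k*h\in X_{\alpha+\gamma-1}$. To check this on $(t,2t)$, split $h$ at time $t/2$, bound the early part pointwise, and apply Young's inequality to the late part. We use this with $k_1\le\tau^{-1/2}$ and $k_2\le\tau^{-3/4}$. The same splitting shows that the integrable kernel $k_3$ preserves $X_{1/4}$. Thus
\begin{equation}\label{X}
\beta:=k_1*d+k_3*\tilde\nu+k_2*\tilde\nu^2+\tilde\nu\in X_{1/4},\qquad\text{and so}\qquad\int_0^Td\,\beta\,dt\lesssim\log T.
\end{equation}

Second, splitting at $T/2$ and using the Cauchy--Schwarz inequality gives
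\begin{equation}\label{k1d}
(k_1*d)(T)\lesssim T^{-1/4}\log T.
\end{equation}
Together with the pointwise bound in \eqref{nu}, this shows that at $t=T$ the right-hand side of \eqref{far} tends to zero as $T\to\infty$, provided $R\lesssim T^{1/4}$.

\step{5} Odd $N\ge3$ is impossible. Let $r(t):=\max\{|a_1(t)|,|a_N(t)|\}$. By \eqref{nu}, $r(t)\ge\ell(t)\gtrsim\log t$ for large $t$. So there are arbitrarily large times $T'$ with $r(T')=\max_{[0,T']}r$. By \eqref{decay}, we can choose $T\in[T',T'+\sqrt{T'}]$ with $d(T)\lesssim T^{-1/2}$, and $\int_{T'}^Td\lesssim1$. The radius $R:=\max_{[0,T]}r+1+\kappa^{-1}\log T$ is then admissible, and
\[
\log T\lesssim R\lesssim r(T)\lesssim T^{1/4}.
\]
By \eqref{nu}, $R\,\nu(T)^2\lesssim1$. Combining this with Step 4 gives
\begin{equation}\label{L1T}
\|u(T)-\sgn u(T)\|_1\lesssim1.
\end{equation}

Define
\[
U(t,x):=\int_{-\infty}^x(u+1)\,dy,\qquad\tilde U(t,x):=\int_x^\infty(1-u)\,dy=U(t,x)-2x,
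\]
where the last equality is our normalization of the mass. Our functional is
\[
\A(t):=\int U\,(v_{a_1}-v_{a_N})\,dx-2a_N^2.
\]

\emph{Upper bound for $\A(T)$.} Since $U_t=\mu_x$ and $\int2x\,v_{a_N}'\,dx=4a_N$,
\begin{equation}\label{Adot}
\dot\A=-\int\mu v_{a_1}'+\int\mu v_{a_N}'-\dot a_1\int Uv_{a_1}'+\dot a_N\int\tilde Uv_{a_N}'.
\end{equation}
The symmetry $u(x)\mapsto-u(-x)$ exchanges the two ends of the cluster, so it suffices to treat the terms with $a_1$. By \eqref{c3} and \eqref{b}, the first term is at most $C(\nu d+Rd^2)$. By \eqref{X}, its time integral is at most $C(\log T+R)$.

For the third term, an integration by parts gives
\[
\int Uv_{a_1}'=\int(u+1)(1-v_{a_1})=\int(1-v^2)+\int(u-v_{a_1})(1-v_{a_1}).
\]
We split the last integral into three parts.
\begin{itemize}
\item The part over $J_-$ equals $2\int_{J_-}g+O(T^{-1})$.
\item Between $-R$ and the midpoint of $I_1$ we have $u-v_{a_1}=f$, so this part is $O(R^{1/2}\nu)$.
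\item The remaining part is $O(e^{-\kappa\ell_1/2})=O(\nu)$.
\end{itemize}
With \eqref{far}, we obtain
\[
\int Uv_{a_1}'=F(t)+O(R^{1/2}\beta),\qquad F(t):=\int(1-v^2)+2\int_{J_-}S_tg(0)\,dx.
\]
By Lemma~\ref{l:duh}, $F$ is bounded and has bounded variation on $[1,\infty)$, uniformly in $R$. Since $|a_1|\le R$, an integration by parts in time gives $|\int_1^T\dot a_1F\,dt|\lesssim R$. By \eqref{speed} and \eqref{X}, the error term contributes at most $CR^{1/2}\log T$. Integrating \eqref{Adot} over $[1,T]$, we conclude that
\begin{equation}\label{up}
\A(T)\le C\big(R+R^{1/2}\log T\big).
\end{equation}

\emph{Lower bound for $\A(T)$.} At time $T$, let $P(x)$ be the measure of $\{u>0\}\cap(-\infty,x)$. By \eqref{L1T}, $U=2P+O(1)$ uniformly, and $\tilde U(a_N)=O(1)$. Hence
\begin{equation}\label{PN}
a_N=P(a_N)+O(1).
\end{equation}
The function $v_{a_1}-v_{a_N}-2\cdot\mathbf 1_{(a_1,a_N)}$ decays exponentially away from $a_1$ and $a_N$, and $|U|\lesssim R+|x|$. Therefore
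\begin{align*}
\A(T)&=4\int_{a_1}^{a_N}P\,dx-2P(a_N)^2+O(R)=4\int_{a_1}^{a_N}P(1-P')\,dx+O(R)\\
&=4\sum_{\substack{1\le i<k\le N-1\\ i\text{ odd},\ k\text{ even}}}\ell_i\ell_k+O(R).
\end{align*}
Each of $\ell_1,\dots,\ell_{N-1}$ occurs in the sum, so the sum is at least $\ell\,(a_N-a_1)/N$. Since $0\le P(a_N)\le a_N-a_1$, relation \eqref{PN} shows that $a_N\ge-C$ and $a_1\le C$. Thus $a_N-a_1\ge r(T)-C\gtrsim R$, and
\[
\A(T)\ge cR\log T-CR.
\]
Because $R\gtrsim\log T$, this contradicts \eqref{up} for large $T$.

\step{6} Conclusion. We have shown that $N\le1$. So $\theta=0$ and $\nu^2\lesssim\E\lesssim t^{-1/2}$. If $N=0$, this and \eqref{far} prove (i).

If $N=1$, take $R=R(T)$, which tends to infinity. Then $\|f(T)\|_{L^1(-R,R)}\lesssim R^{1/2}\nu(T)\to0$. By Step 4,
\[
\|g(T)\|_{L^1(J_\pm)}\lesssim\|g(0)\|_{L^1(J_\pm)}+o(1)\to0.
\]
Hence $\|u(T)-v_{a_1(T)}\|_1\to0$, and conservation of mass gives $a_1(T)\to c_*$.
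\end{proof}

For later use we record that in case (ii), by \eqref{c2} and the boundedness of $a_1$,
\begin{equation}\label{rec}
|\mu(t,x)|\lesssim(1+|x|)^{1/2}d(t)\quad\text{and}\quad\|u(t)-v_{a_1(t)}\|_\infty\lesssim t^{-1/4}\qquad\text{for large }t.
\end{equation}

\section{Problem 1: The large torus}\label{s:torus}

The next proposition makes Theorem~\ref{t:attr} uniform. It holds on both domains and for any number of layers.

\begin{proposition}[Uniform waiting time]\label{p:wait}
There is a universal $C_0$ with the following property. Given $N\ge0$, $E_0,W_0<\infty$, and $\eta>0$, there exist $T_*,L_0<\infty$ such that the following holds. Let $|I|\ge L_0$, and let $\chi$ be a step function on $I$ with $N$ jumps at mutual distances at least $L_0$. If $E(u_0)\le E_0$ and $\|u_0-\chi\|_1\le W_0$, then at some time $t_*\in(0,T_*]$
\begin{equation}\label{entry}
E(u(t_*))\le Ne_*+\eta\qquad\text{and}\qquad\|u(t_*)-\chi\|_1\le C_0(W_0+N+1).
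\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then there are solutions $u_n$ and step functions $\chi_n$, satisfying the hypotheses with $L_0=n$, for which \eqref{entry} fails at all times in $(0,n]$. We will find a fixed time at which \eqref{entry} holds for all large $n$. Implicit constants may depend on the sequence, but not on $n$ or $T$.

\step{1} Profiles. Let $x_n^1,\dots,x_n^N$ be the jumps of $\chi_n$. Passing to subsequences, we add further sequences $x_n^k$ as long as this is possible subject to two conditions:
\begin{itemize}
\item $x_n^k$ diverges from all previous sequences;
\item $u_n(0,x_n^k+\cdot)$ converges locally uniformly to a function of energy at least $e_*$.
\end{itemize}
The process stops after at most $E_0/e_*$ steps, by lower semicontinuity of the energy. By (S4), we may assume that $u_n(t,x_n^k+\cdot)$ converges to a solution $u^k$ on $\R$ for every $k$. The translates of $\chi_n$ converge to $\chi^k$, which is $\pm\sgn$ for $k\le N$ and $\pm1$ for $k>N$. By Fatou's lemma,
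\[
\sum_k\|u^k(0)-\chi^k\|_1\le W_0.
\]

Any limit along a sequence that diverges from all the $x_n^k$ has energy less than $e_*$. By the Modica--Mortola inequality it never vanishes, so it has the sign of the corresponding limit of $\chi_n$.

Theorem~\ref{t:attr} and the symmetry $u\mapsto-u$ give $t_1,R_1\ge2$ such that the following holds for $t\ge t_1$. For $k>N$ we have $u^k\chi^k>0$. For $k\le N$, the function $u^k(t)$ has exactly one zero, this zero is simple and lies in $[-R_1+1,R_1-1]$, and \eqref{rec} holds up to sign. By (S4), for each fixed $T$ and all large $n$,
\begin{equation}\label{zeros}
\text{$u_n(t)$ has exactly $N$ zeros, one within $R_1$ of each jump, for }t_1\le t\le T.
\end{equation}
Outside these neighborhoods, $u_n(t)$ has the sign of $\chi_n$.

\step{2} The $L^1$ distance. Fix $T\ge2t_1$ and put $R=R_1+\kappa^{-1}\log T$. Let $\Omega_n$ be the set of points at distance more than $R$ from the jumps. We apply \eqref{d1} at time $T$ on each component of $\Omega_n$, with $g=g_n:=u_n-\chi_n$.

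By (S2) and \eqref{mu}, the times $s\le t_1$ contribute $O(T^{-1/2})$. For $s\in[t_1,T]$, the boundary values of $\mu_n$ and $g_n$ converge to those of the profiles with $k\le N$. By \eqref{rec} these are $O(R^{1/2}d^k(s))$ and $O(s^{-1/4})$, where $d^k$ belongs to $u^k$. By \eqref{k1d}, their contribution tends to zero as $T\to\infty$.

On the complement of $\Omega_n$, the integral of $|g_n(T)|$ converges to a limit that is at most $\sum_{k\le N}\|u^k(T)-\chi^k\|_1$. By Theorem~\ref{t:attr}(ii), this sum is at most $W_0+N\|v-\sgn\|_1+o(1)$. Hence, with a universal $C_2$ and as $T\to\infty$,
\begin{equation}\label{pass}
\limsup_n\|g_n(T)\|_1\le C_2(W_0+N)+o(1)+C\limsup_n\int_{t_1}^Tk_2(T-s)\|g_n(s)\|_{L^2(\Omega_n)}^2\,ds.
\end{equation}
For $s\in[t_1,T]$ and large $n$, the functions $u_n$ and $\chi_n$ have the same sign on $\Omega_n$. So
\begin{equation}\label{GO}
\|g_n(s)\|_{L^2(\Omega_n)}^2\lesssim\int_{\Omega_n}G(u_n(s))\,dx\le E_0.
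\end{equation}
A first use of \eqref{pass} now gives $\limsup_n\|g_n(T)\|_1\lesssim\log T$ for every $T\ge2t_1$.

\step{3} The energy. Let $T$ be large. Choose $s_n\in[T/2,T]$ at which the dissipation of $u_n$ is at most $2E_0/T$. For large $n$, \eqref{mu} gives $p\lesssim T^{-1/4}$, so $u_n(s_n)$ is layered. By \eqref{zeros} it has $N$ zeros. Step 2 at integer times and (S2) give $\|f\|_1\lesssim\log T$. From $\E\le p\|f\|_1$ and the monotonicity of the energy,
\begin{equation}\label{Esmall}
\limsup_nE(u_n(T))\le Ne_*+CT^{-1/5}.
\end{equation}
After enlarging $C$, this holds for all $T\ge t_1$.

\step{4} Conclusion. Let $s\in[t_1,T]$. By \eqref{rec} and the Modica--Mortola inequality, the energy of $u_n(s)$ in each of the $N$ removed neighborhoods is, in the limit, at least $e_*-Cs^{-1/2}$. So \eqref{Esmall} at time $s$ improves \eqref{GO} to
\[
\limsup_n\|g_n(s)\|_{L^2(\Omega_n)}^2\lesssim s^{-1/5}.
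\]
By Fatou's lemma, the last term in \eqref{pass} is $O(T^{-1/5}\log T)$. Take $C_0=C_2+1$ and fix $T$ large. Then \eqref{pass} and \eqref{Esmall} give \eqref{entry} at time $T$ for all large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
We use \cite[Theorem 1.3]{BSW} with $\epsilon=e_*$, with its three stages of decay combined into one bound. It states that for each $W_0$ there is $L_0$ such that, if $L\ge L_0$, $u_0$ has mean $m$, $E(u_0)\le3e_*$, and $\|u_0-w\|_1\le W_0$, then \eqref{rates} holds with $T_*=0$ and a universal $C$. Moreover, $u$ converges uniformly, at an exponential rate, to a translate $w(\cdot-c_*)$ with $|c_*|\le CW$.

For large $L$, the step function $\chi=\sgn w$ has two jumps at a distance comparable to $L$, and $\|w-\chi\|_1$ is bounded by a universal constant; see \cite{CGS} and \cite[Section 1]{BSW}. Apply Proposition~\ref{p:wait} with $N=2$ and $\eta=e_*$. It gives $t_*\le T_*$ with $E(u(t_*))\le3e_*$ and $\|u(t_*)-w\|_1\le CW$, where $C$ is universal. The mean is conserved, so the quoted theorem applies to $u(t_*+\cdot)$. The bound on $[0,T_*]$ follows from (S2).
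\end{proof}

\section{Problem 2: The bump on the real line}\label{s:line}

\begin{proof}[Proof of Theorem~\ref{t:life}]
\step{0} Set-up. Fix a universal $\eta_0\le e_*/4$ so small that the following holds. If $E\le3e_*$ on $[t-2,t]$ and $d(t)^2\le2\eta_0$, then $u(t)$ is layered, $D\le1$, and $\E\ge-e_*/4$.

Apply Proposition~\ref{p:wait} with $N=2$ and with $\eta\le\eta_0$ to be chosen in terms of $W$. Move the origin of time to $t_*+2$. From now on all constants are universal, and $L$ is large in terms of $W$.

By (S2), $\|u(0)-\chi_L\|_1\lesssim W$. So $|u(0)-1|\lesssim W/L$ at some point, and $E(u(0))>2e_*-\eta_0$ by the Modica--Mortola inequality. On $[0,T_c]$ the solution is layered. Its number of zeros is even, positive, and less than three, so it is two.

Let $V:=\|u-\sgn u\|_1$. Then $V(0)\lesssim W$, and conservation of mass gives
\begin{equation}\label{len}
|\ell-L|\lesssim V+W.
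\end{equation}

\step{1} Lower bound for $T_c$. Let $\bar V=BW$, with $B\ge1$ to be chosen. By \eqref{len}, there is $C_3$ such that $V\le\bar V$ implies
\[
\theta\le T_1^{-1/2},\qquad\text{where }T_1:=\exp(2\kappa L-C_3\bar V).
\]
Suppose that $V\le\bar V$ on $[0,T]$ for some $T\le\min\{T_1,T_c\}$.

Averaging $\mu=G'(u)-u_{xx}$ smoothly on a scale $\lambda\ge1$ gives $p\lesssim\bar V/\lambda+(\lambda D)^{1/2}$. Hence $p\lesssim(\bar VD)^{1/3}$. With $\E\le p\|f\|_1$, we obtain the Nash-type inequality $\E\le C\bar V^{4/3}D^{1/3}$. Since $\dot\E=-D$, it follows that $\E\le C\bar V^2t^{-1/2}$. Using also $\E\ge-C\theta$ and \eqref{en}, we get for $t\le T$
\begin{equation}\label{two}
|\E(t)|+\nu(t)^2+\int_t^Td^2\lesssim\min\big\{\eta+T_1^{-1/2},\ \bar V^2(1+t)^{-1/2}\big\}.
\end{equation}

Put $R:=1+C_1\int_0^Td+\kappa^{-1}\log(2+T)$, so that $R\lesssim\bar V(1+T)^{1/4}$. We apply \eqref{d1} on the components $J$ of the set of points at distance more than $R$ from both initial zeros. On $[0,T]$ the zeros stay at least $\kappa^{-1}\log(2+T)$ away from $J$. So $\|g\|_{L^2(J)}\lesssim\nu+(2+T)^{-1}$. By \eqref{c1}, $|\mu|\lesssim\theta+R^{1/2}d$ on $\partial J$, and $(k_1*\theta)(T)\lesssim T^{1/2}T_1^{-1/2}\le1$. On the complement of these intervals we use the Cauchy--Schwarz inequality for $f$. The result is
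\[
V(T)\lesssim W+\mathcal R,\qquad\mathcal R:=R^{1/2}(k_1*d)(T)+(k_2*\nu^2)(T)+R^{1/2}\nu(T).
\]
The second bound in \eqref{two} gives $\mathcal R\lesssim\bar V^2T^{-1/8}\log T$ for $T\ge2$, as in \eqref{k1d}. So $\mathcal R\le1$ for $T\ge T_2(\bar V)$. For $T\le T_2(\bar V)$, the first bound in \eqref{two} gives $\mathcal R\le1$, provided $\eta$ is small and $L$ is large in terms of $\bar V$.

Thus $V(T)\le C_4W$, with $C_4$ independent of $B$. Choose $B=2C_4$. By continuity, $V\le\bar V$ and \eqref{two} hold up to time $\min\{T_1,T_c\}$. There $\E\ge-CT_1^{-1/2}>-\eta_0$, so $T_c>T_1$. Together with \eqref{len}, this proves \eqref{meta} and the lower bound in \eqref{life}, after we replace $T_*$ by $T_*+2$.

\step{2} A negative energy gap forces collapse. Suppose that $\E(t)<0$ for some $t<T_c$. By \eqref{en}, $\nu^2\lesssim\theta$ and $\|\mu\|_2^2\lesssim\theta+D$. By \eqref{c1} and $p^4\lesssim\|\mu\|_2^2D$, we get $\theta^4\lesssim\theta D+D^2$. Hence $D\gtrsim\theta^3\gtrsim|\E|^3$. Integrating $\dot\E=-D$ gives $T_c-t\lesssim|\E(t)|^{-2}$. Therefore
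\begin{equation}\label{loj}
\E(t)\ge-C(T_c-t)^{-1/2}\qquad\text{for all }t<T_c.
\end{equation}

\step{3} Upper bound for $T_c$. Let $T:=\exp(2\kappa L+C_5W)$, and suppose that $T_c\ge T_1+2T$. Move the origin of time to $T_1$. By Step 1 and \eqref{len}, $\|u(0)+1\|_1\le2L+CW$. By \eqref{two} and \eqref{loj}, for large $L$,
\[
\int_0^Td^2\lesssim\bar V^2T_1^{-1/2}+T^{-1/2}\lesssim T^{-2/5},\qquad\text{so that}\qquad\int_0^Td\lesssim T^{3/10}.
\]
Hence on $[0,T]$ both zeros stay within a distance $R=CT^{3/10}$ of $x_0:=a_1(0)$. By \eqref{c2},
\[
\mu(t,x_0)\ge ce^{-\kappa\ell(t)}-CR^{1/2}d,\qquad\text{and}\qquad\int_0^TR^{1/2}d\,dt\lesssim T^{9/20}.
\]
For $\tau=T-t\ge T^{4/5}$ and $x\in\{u(t)>0\}$, we have
\[
\Gamma_\tau(x-x_0)\ge\gamma(\tau):=(1-CT^{-1/5})\Gamma_\tau(0).
\]
Lemma~\ref{l:heat} now yields
\[
\int_{T^{4/5}}^T\Big(ce^{-\kappa\ell(T-\tau)}+2\gamma(\tau)\,\ell(T-\tau)\Big)d\tau\le(2L+CW)\int_0^T\Gamma_\tau(0)\,d\tau.
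\]
Minimizing the integrand over all values of $\ell$ shows that it is at least
\[
\frac{2\gamma}{\kappa}\Big(\log\frac1\gamma-C\Big)\ge\frac\gamma\kappa(\log\tau-C).
\]
Since $\int_0^T\tau^{-1/2}\log\tau\,d\tau=2T^{1/2}(\log T-2)$, we conclude that $\log T\le2\kappa L+CW$, with $C$ independent of $C_5$. This is a contradiction if $C_5>C$. So $T_c<T_1+2T$, which completes the proof of \eqref{life}.
\end{proof}

\section{Auxiliary proofs}\label{s:aux}

\begin{proof}[Proof of Lemma~\ref{l:lay}]
\step{1} Compactness. Consider a sequence with $E\le E_0$ and $p+|I|^{-1}\to0$. Any sequence of translates has a subsequence that converges in $C^1_{\rm loc}$ to a bounded, finite-energy solution of $u''=G'(u)$ on $\R$. The quantity $\frac12u_x^2-G(u)$ is then constant and integrable, hence zero. So the limit is $\pm1$ or $\pm v_a$. It follows that $|u_x(a_i)|\to v'(0)$, $\ell\to\infty$, and $\|f\|_\infty\to0$. Each zero carries an energy of at least $e_*/2$, so $N\lesssim1$.

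\step{2} Coercivity. The operator $-\partial_x^2+G''(v)$ on $\R$ has the positive ground state $v'$ with eigenvalue zero, and its essential spectrum is $[\kappa^2,\infty)$. It is therefore strictly positive on odd functions, that is, on a half-line with a Dirichlet condition. We localize with a partition of unity $\phi_1^2+\phi_2^2=1$ on the scale $\ell_i$. For large $\ell_i$ this gives
\begin{equation}\label{coer}
\int_{I_i}h_x^2+Qh^2\,dx\ge c\|h\|_{H^1}^2\qquad\text{for all }h\in H^1_0(I_i),
\end{equation}
whenever $Q$ is uniformly close to $G''(z)$. The case $N=0$ is immediate.

\step{3} Proof of \eqref{en}. Let $y_i$ be the midpoint of a bounded interval $I_i$. We have $Ne_*-C\theta\le E(z)\le Ne_*$ and
\begin{equation}\label{feq}
-z_{xx}+G'(z)=\sum_i2\sigma_iv'(\ell_i/2)\,\delta_{y_i}.
\end{equation}
Since $f$ is small and vanishes at the $a_i$, Taylor expansion about $u$ and about $z$, together with \eqref{coer}, gives
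\[
E(z)\ge E(u)-\int\mu f+c\|f\|_{H^1}^2,\qquad E(u)\ge E(z)-C\theta^{1/2}\|f\|_\infty+c\|f\|_{H^1}^2.
\]
These imply the two bounds on $\E$. By \eqref{feq}, $\|\mu\|_{H^{-1}}\lesssim\nu$, and interpolation gives the bound on $\|\mu\|_2$.

\step{4} Proof of \eqref{pt}. On $I_i$, the function $h=\sigma_if$ solves
\[
-h_{xx}+Qh=\sigma_i\mu-2v'(\ell_i/2)\,\delta_{y_i},\qquad Q:=\frac{G'(u)-G'(z)}{u-z}.
\]
The point mass is absent if $\ell_i=\infty$. Fix $y\in I_i$ and let $\phi=e^{-\alpha|x-y|}$, with $\alpha>0$ small and universal. Testing with $\phi^2h$ and applying \eqref{coer} to $\phi h$ gives $\|\phi h\|_{H^1}\lesssim p+e^{-\kappa\ell_i/2}$. When we test with $\phi^2h_+$ instead, the point mass has a favorable sign, so $\|\phi h_+\|_{H^1}\lesssim p$. Evaluating at $y$ proves \eqref{pt}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chem}]
For $\sigma=\pm1$, the function $H_\sigma:=\frac12u_x^2-G(u)+\mu(u-\sigma)$ satisfies
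\begin{equation}\label{H}
\partial_xH_\sigma=\mu_x(u-\sigma),\qquad H_{-1}-H_1=2\mu.
\end{equation}
For $1\le i\le N-1$, let $q_i$ be a maximum point of $|u|$ in $I_i$, and put
\[
h_i:=-H_{\sigma_i}(q_i)=G(u(q_i))-\mu(q_i)\big(u(q_i)-\sigma_i\big).
\]
Put $q_0=-\infty$, $q_N=\infty$, and $h_0=h_N=0$. By \eqref{pt},
\[
ce^{-\kappa\ell_i/2}-Cp\le|u(q_i)-\sigma_i|\le C\big(e^{-\kappa\ell_i/2}+p\big).
\]
Since $p^2\lesssim D^{1/2}$ by \eqref{mu}, it follows that
\begin{equation}\label{h}
ce^{-\kappa\ell_i}-CD^{1/2}\le h_i\le C\big(e^{-\kappa\ell_i}+D^{1/2}\big),\qquad h_i\ge-C\mu(q_i)^2.
\end{equation}
Integrate \eqref{H} from $q_{i-1}$ to $q_i$, changing $\sigma$ at $a_i$. Because $\|u-\sgn u\|_2^2\lesssim E(u)$,
\[
2\sigma_i\mu(a_i)=h_i-h_{i-1}+\int_{q_{i-1}}^{q_i}\mu_x(u-\sgn u)\,dx=h_i-h_{i-1}+O(D^{1/2}).
\]
Since $\sigma_i=(-1)^{i+1}$, this and \eqref{h} give \eqref{c1} and \eqref{c2}.

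For \eqref{c3}, note that \eqref{H} gives $2\mu(q_1)=h_1+\int_{-\infty}^{q_1}\mu_x(u+1)\,dx$. Integrating by parts on each side of $q_1$, we find
\[
\int\mu v_{a_1}'\,dx=h_1+\int_{-\infty}^{q_1}\mu_x(u-v_{a_1})\,dx+\int_{q_1}^\infty\mu_x(1-v_{a_1})\,dx.
\]
From $u(q_1)\ge u(y_1)$ we get $1-z(q_1)\le1-z(y_1)+2\|f\|_\infty\lesssim\nu$. In other words,
\[
e^{-\kappa(q_1-a_1)}+e^{-\kappa(a_2-q_1)}\lesssim\nu.
\]
Now $z=v_{a_1}$ to the left of $y_1$, and $|z-v_{a_1}|\lesssim e^{-\kappa(a_2-x)}$ on $(y_1,a_2)$. Therefore
\[
\|u-v_{a_1}\|_{L^2(-\infty,q_1)}+\|1-v_{a_1}\|_{L^2(q_1,\infty)}\lesssim\nu.
\]
The Cauchy--Schwarz inequality and the last bound in \eqref{h} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:duh}]
Let $K_t$ be the kernel on $\R$ with Fourier transform $e^{-t(\kappa^2\xi^2+\xi^4)}$. It is the convolution of the heat kernel and the biharmonic heat kernel. Hence $\|\partial_x^jK_t\|_1\lesssim k_j(t)$ and $\|\partial_x^jK_t\|_2\lesssim k_{j+1/2}(t)$. The operator $S_t$ is convolution with $K_t$ after odd reflection across $\partial J$, repeated periodically if $J$ is bounded.

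Let $\zeta(s)=S_{t-s}\psi$. Since $\zeta=\zeta_{xx}=0$ on $\partial J$, integration by parts gives
\[
\frac d{ds}\int_Jg\zeta\,dx=\int_J\big(G'(u)-\kappa^2g\big)\zeta_{xx}\,dx+\big[g\zeta_{xxx}-\mu\zeta_x\big]_{\partial J},
\]
and $|G'(u)-\kappa^2g|\lesssim g^2$. If $\|\psi\|_\infty\le1$, then $\|\partial_x^j\zeta\|_\infty\lesssim k_j(t-s)$, which gives \eqref{d1} and the $L^1$ bound for $S_t$. If $J$ is unbounded and $\|\psi\|_2\le1$, then $\|\partial_x^j\zeta\|_\infty\lesssim k_{j+1/2}(t-s)$ and $\|\zeta_{xx}\|_2\lesssim k_2(t-s)$, which gives \eqref{d2}.

On a half-line, $\int_JS_tg(0)=\int_Jg(0)\,S_t1$. At distance $y$ from the boundary,
\[
\partial_tS_t1=-\frac1\pi\int_\R\sin(\xi y)\,(\kappa^2\xi+\xi^3)\,e^{-t(\kappa^2\xi^2+\xi^4)}\,d\xi.
\]
For $t\ge1$ this is $O(yt^{-3/2})$, since $|\sin\xi y|\le|\xi|y$. After one integration by parts it is also $O(y^{-1}t^{-1/2})$. The minimum of the two bounds is integrable in $t$, uniformly in $y$.
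\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:heat}]
Let $\zeta(t,x)=\int_0^{T-t}\Gamma_\tau(x-x_0)\,d\tau$. Then $\zeta(T)=0$, $\zeta_t=-\Gamma_{T-t}(\cdot-x_0)$, and $\kappa^2\zeta_{xx}=\Gamma_{T-t}(\cdot-x_0)-\delta_{x_0}$. Testing \eqref{ch} with $\zeta$ gives
\[
\int_0^T\Big(\kappa^{-2}\mu(t,x_0)+\int\big(u+1-\kappa^{-2}\mu\big)\Gamma_{T-t}(x-x_0)\,dx\Big)dt=\int(u_0+1)\,\zeta(0)\,dx.
\]
The right-hand side is at most $\|u_0+1\|_1\int_0^T\Gamma_\tau(0)\,d\tau$. Since $G''(\pm1)=\kappa^2$ and $u$ is bounded,
\[
u+1-\kappa^{-2}\mu=2\cdot\mathbf 1_{\{u>0\}}+O(G(u))+\kappa^{-2}u_{xx}.
\]
Against $\Gamma_\tau$, the second term contributes $O(\Gamma_\tau(0))$. The third contributes $O(\|u_x\|_2\|\Gamma_\tau'\|_2)=O(\tau^{-3/4})$. For $T\ge1$, the time integrals of both are at most $C\int_0^T\Gamma_\tau(0)\,d\tau$.
\end{proof}

\end{document}
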